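# Surprise probabilities and the range of a Markov chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Markov chain has a *surprise* at time $t$ if it visits a new state at that time. Norris, Peres and Zhai bounded the probability of this event in terms of the size of the state space. We replace that size by the number of states already seen, and allow the state space to be infinite. The probability of a surprise at time $t$ with at most $k$ states seen before is at most a constant times

- $k^2/t$, for any Markov chain;
- $k^{3/2}/t$, for a reversible chain;
- $k/t+k^{7/4}/t^{5/4}$, for random walk on a simple graph;
- $k/t+k^2/t^{3/2}$, for random walk on a graph with comparable degrees.

All four bounds are sharp. The bounds for graphs rest on an estimate for the Green function on the range of the walk, which refines a theorem of Barnes and Feige. We also answer a question of Norris, Peres and Zhai by showing that cycles do not asymptotically maximize $\sum_y\sup_t p^t(x,y)$ among regular graphs.

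## 1 Introduction

An observer has watched a Markov chain for $t$ steps and has seen only $k$ different states. She knows neither the transition probabilities nor the number of states, which may be infinite. How large must $t$ be before she can safely predict that the next state will be an old one?

Let $X$ be a Markov chain on a countable set $S$, started at $x$. Let $R_t$ be the number of distinct states among $X_0,\dots,X_t$, and let $\mathcal S_t=\{R_t>R_{t-1}\}$. We study
$$\sigma(t,k)=\mathbf P_x(\mathcal S_t,\ R_{t-1}\le k).$$
Since $\sum_t\sigma(t,k)\le k$, a bound of order $k/t$ holds at most times. We want bounds that hold at every time.

When $|S|=n$, Norris, Peres and Zhai [9] proved that $\mathbf P_x(\mathcal S_t)$ is $O(n^2/t)$ in general, $O(n^{3/2}/t)$ for reversible chains, and $O(n\log n/t)$ for random walks on graphs. These bounds say nothing when $n\ge t$, however few states the chain actually visits. For related nonconcentration results see [3, 4], and for the estimation of surprise probabilities under mixing assumptions see [8].

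Throughout, $C$ and $c$ are positive constants, universal unless stated otherwise. Graphs are simple, connected and locally finite. A reversible measure need not be finite.

**Proposition 1.1.** *For any Markov chain and all integers $t,k\ge1$,*
$$\sigma(t,k)\le \frac{k(k+1)}{2t}.$$

**Theorem 1.2.** *For any reversible Markov chain,*
$$\sigma(t,k)\le \frac{Ck^{3/2}}{t}.$$

Thus the first two bounds of [9] remain true with the observed number of states in place of $n$. The third does not. Our main theorem identifies what replaces it.

**Theorem 1.3.** *For simple random walk on any graph,*
$$\sigma(t,k)\le C\left(\frac kt+\frac{k^{7/4}}{t^{5/4}}\right).$$
*If the ratio of any two degrees is at most $\Lambda$, then*
$$\sigma(t,k)\le C_\Lambda\left(\frac kt+\frac{k^{2}}{t^{3/2}}\right).$$

The finite examples in [9, Section 5] show that Proposition 1.1 and Theorem 1.2 have the right order. The same is true of Theorem 1.3.

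**Proposition 1.4.** *If $k\le T\le k^3$, there are a graph and a time $t\in[T,CT]$ with*
$$\sigma(t,Ck)\ge c\min\{1,k^{7/4}t^{-5/4}\}.$$
*If $k\le T\le k^2$, there are a graph with degrees in $\{2,3\}$ and a time $t\in[T,CT]$ with*
$$\sigma(t,Ck)\ge c\min\{1,k^{2}t^{-3/2}\}.$$

The restrictions on $T$ are natural. A random walk visits $k$ vertices in expected time $O(k^3)$, and in expected time $O(k^2)$ when the degrees are comparable; see Barnes and Feige [1]. So in the four settings the observer needs, respectively,
$$t\gg k^2,\qquad t\gg k^{3/2},\qquad t\gg k^{7/5},\qquad t\gg k^{4/3}.$$

We deduce Theorems 1.2 and 1.3 from bounds on hitting times. For a nonempty set $A\subset S$ with $x\notin A$, let $\tau$ be the hitting time of $A$, and put
$$\mathcal R=\{X_s:s<\tau\},\qquad r=\mathbf E_x|\mathcal R|.$$

**Theorem 1.5.** *For every $t\ge1$,*
$$\mathbf P_x(\tau=t,\ R_{t-1}\le t/8)\le\begin{cases} C r^{1/2}t^{-1}&\text{for a reversible chain,}\\ C(t^{-1}+r^{3/4}t^{-5/4})&\text{for random walk on a graph,}\\ C_\Lambda(t^{-1}+rt^{-3/2})&\text{if the degree ratios are at most }\Lambda.\end{cases}$$

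Some restriction on $R_{t-1}$ is necessary: on a tree of very large degree, the walk reaches depth $t$ at time $t$ with probability close to one.

The geometry of graphs enters through the discounted Green function
$$g_u(v)=\sum_{s\ge0}e^{-s/u}\,\mathbf P_v(X_s=v,\ s<\tau),\qquad u\ge1.$$
At a single vertex, such as the center of a large star, it can be of order $u$. However, only a small part of the range can consist of such vertices.

**Proposition 1.6.** *For simple random walk on any graph and all $a,u\ge1$,*
$$\mathbf E_x\,\#\{v\in\mathcal R:g_u(v)\ge a\}\le \frac{Cu}{a^{3/2}}\,r,\qquad\text{and hence}\qquad \mathbf E_x\sum_{v\in\mathcal R}g_u(v)\le Cu^{2/3}r.$$
*If the degree ratios are at most $\Lambda$, then $g_u(v)\le C_\Lambda\sqrt u$ for every $v$.*

Finally, we consider the maximal probabilities $p^*(x,y)=\sup_tp^t(x,y)$. It is shown in [9] that $\sum_yp^*(x,y)=O(\log n)$ on graphs with $n$ vertices. Remark 2.3 of [9] asks whether the constant $4/\sqrt{2\pi e}$ given by the cycle is asymptotically the largest possible for regular graphs. It is not.

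**Theorem 1.7.** *There are $d$, $\eta>0$, and $d$-regular graphs with an arbitrarily large number $n$ of vertices, each having a vertex $x$ such that*
$$\sum_yp^*(x,y)\ge\left(\frac4{\sqrt{2\pi e}}+\eta\right)\log n.$$

Section 2 proves Proposition 1.1 and reduces Theorems 1.2 and 1.3 to Theorem 1.5. Sections 3 and 4 prove Proposition 1.6 and Theorem 1.5. The examples for Proposition 1.4 are in Section 5. Section 6, which is independent of the rest, proves Theorem 1.7. Section 7 lists what we have left open.

## 2 Proofs of Proposition 1.1 and Theorems 1.2 and 1.3

*Proof of Proposition 1.1.* Let $\Omega$ be the set of finite paths $\omega$ from $x$ whose last state is new and is preceded by $j(\omega)\in[1,k]$ distinct states. Write $\mathbf P(\omega)$ for the product of the transition probabilities along $\omega$.

Take $\omega\in\Omega$ of length $t$ and a time $0\le s<t$. Let $z=\omega_s$, and delete the loop between the first visit to $z$ and time $s$. We obtain a path $\omega'\in\Omega$, a state $z$ visited by $\omega'$ before its end, and a loop at $z$ of length $t-|\omega'|$. These three objects determine $(\omega,s)$. The loops at $z$ of any given length have total probability at most one, so
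$$t\,\sigma(t,k)\le\sum_{\omega'\in\Omega}j(\omega')\,\mathbf P(\omega').$$
For fixed $j$, the paths with $j(\omega')=j$ describe disjoint events. Hence the right side is at most $1+2+\dots+k$. ∎

To pass from hitting times to surprises, we use the classical random trap model [10].

*Proof of Theorems 1.2 and 1.3.* The bounds are trivial if $k>t/8$, so assume $k\le t/8$. Put each state other than $x$ in $A$ independently with probability $1/k$.

Given a trajectory in $\mathcal S_t\cap\{R_{t-1}\le k\}$, the probability that $\tau=t$ is at least $k^{-1}(1-1/k)^{k-1}\ge 1/(ek)$. Therefore
$$\sigma(t,k)\le ek\;\mathbf E_A\,\mathbf P_x(\tau=t,\ R_{t-1}\le t/8).$$
Also $\mathbf E_A\,r\le\sum_{j\ge0}(1-1/k)^j=k$. The bounds in Theorem 1.5 are increasing and concave in $r$, and they hold trivially if $A$ is empty. Jensen's inequality completes the proof. ∎

## 3 Proof of Proposition 1.6

Fix $u\ge1$ and put $z=e^{-1/u}$. Let
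$$G(w,v)=\sum_s z^s\,\mathbf P_w(X_s=v,\ s<\tau),$$
so that $\sum_vG(w,v)\le 2u$. For $v\notin A$, write
$$g=g_u(v),\qquad h(w)=G(w,v)/g,\qquad \rho=g/\deg v,\qquad B_v=\{w:h(w)\ge1/2\}.$$
Then $0\le h\le1$, $h(v)=1$, and $h$ vanishes on $A$. Off $A$ we have $h-zPh=\delta_v/g$, where $P$ is the transition operator. Taking the inner product with $h$ in $\ell^2(\deg)$ gives
$$z\sum_{\text{edges }ww'}(h(w)-h(w'))^2+(1-z)\sum_w\deg(w)\,h(w)^2=\frac1\rho.\tag{1}$$
We record two consequences.

(a) *If $\rho\ge12$, then $B_v$ contains the ball of radius $\rho/12$ around $v$.* Indeed, by (1) and Cauchy–Schwarz along a geodesic, every $w$ in this ball satisfies $(1-h(w))^2\le e/12<1/4$. In particular the ball misses $A$, so it contains a geodesic from $v$ of length $\lfloor\rho/12\rfloor$.

(b) *If $g\ge4$, then $B_v$ contains at least half of the neighbors of $v$.* This holds because $Ph(v)\ge zPh(v)=1-1/g\ge3/4$.

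**Lemma 3.1.** *For every $v\notin A$, we have $\mathbf E_v|\mathcal R\cap B_v|\ge c\sqrt{g}$.*

*Proof.* Since $v\in B_v$, we may assume $g\ge4$. Let $\tau_w$ denote the hitting time of $w$.

Suppose that $\rho\ge12$. The ball in (a) has at least $\max\{\deg v,\rho/12\}\ge\sqrt{g/12}$ vertices. Let $w$ be one of them. Effective resistance is at most graph distance, so the expected number of visits to $v$ before $\tau_w$ is at most $\deg(v)\operatorname{dist}(v,w)\le g/12$ (see [6, Chapter 2]). Thus
$$g\le g/12+\mathbf P_v(\tau_w<\tau)\,g,$$
and $w\in\mathcal R$ with probability at least $11/12$.

Suppose instead that $\rho<12$. Let $w\in B_v$ be a neighbor of $v$, and put $p=\mathbf P_v(\tau_w<\tau)$. The walk returns to $v$ before $\tau$ with probability at least $zPh(v)=1-1/g$. Considering its first excursion, we obtain
$$p\ge\frac1{\deg v}+\Big(1-\frac1{\deg v}-\frac1g\Big)p.$$
Hence $p\ge\rho/(1+\rho)\ge\rho/13$. By (b), $\mathbf E_v|\mathcal R\cap B_v|\ge g/26$. ∎

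*Proof of Proposition 1.6.* Let $H=\{v:g_u(v)\ge a\}$. If $v\in H$ and $w\in B_v$, then $G(w,v)\ge a/2$. So each $w$ lies in $B_v$ for at most $4u/a$ vertices $v\in H$. By Lemma 3.1 and the strong Markov property at the first visit to $v$,
$$c\sqrt a\;\mathbf E_x|\mathcal R\cap H|\le\mathbf E_x\sum_{v\in\mathcal R\cap H}|\mathcal R\cap B_v|\le\frac{4u}a\,r.$$
This is the first bound. The second follows by integrating over $a$, using the trivial bound $r$ for $a\le u^{2/3}$.

Now suppose that all degrees lie in $[D,\Lambda D]$. By (1),
$$|B_v|\le \frac{8u}{D\rho}.$$
If $\rho\ge12$, then the neighborhoods of every third vertex of the geodesic in (a) are disjoint, so $|B_v|\ge cD\rho$. This gives $g^2\le\Lambda^2D^2\rho^2\le C\Lambda^2u$. If $\rho<12$ and $g\ge4$, then (b) gives $gD\le16u$. Since $g\le12\Lambda D$, we get $g^2\le C\Lambda u$. The case $g<4$ is trivial. ∎

**Remark 3.2.** We always have $\mathbf E_x\sum_{v\in\mathcal R}g_u(v)\ge\sum_se^{-s/u}\mathbf P_x(\tau>s)$. Taking $u=t$ and the random traps of Section 2, Proposition 1.6 gives $\mathbf P_x(R_t\le k)\le Ck/t^{1/3}$ on graphs with more than $k$ vertices. This recovers the $O(k^3)$ bound of [1].

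## 4 Proof of Theorem 1.5

### 4.1 Sums of geometrics

The following is a standard property of log-concave laws (compare [2]).

**Lemma 4.1.** *Let $Z$ be a finite sum of independent geometric variables on $\{0,1,\dots\}$ with means $m_i$. Put $M=\sum m_i$ and $V=\sum m_i(1+m_i)$. Then for every $n$,*
$$\mathbf P(Z=n)\le C\min\{V^{-1/2},|n-M|^{-1}\}.$$

*Proof.* The mass function $p$ of $Z$ is log-concave, being a convolution of log-concave sequences. Let $p(n_0)=b$ be its maximum, and let $D=\lceil e/b\rceil\le4/b$. By unimodality, $p(n_0\pm D)\le1/D\le b/e$. Log-concavity then gives
$$p(n)\le eb\,e^{-b|n-n_0|/4}.$$
Thus $\mathbf E(Z-n_0)^2\le C/b^2$. Since $Z$ has mean $M$ and variance $V$, it follows that $b\le CV^{-1/2}$ and $|M-n_0|\le C/b$. Finally, $p(n)\le Cb\,e^{-b|n-M|/4}\le C/|n-M|$. ∎

### 4.2 Loops and the range

Let $X$ be reversible. As in [9, Section 4], which gives a proof by loop erasure of a representation due to Miclo [7], we write the hitting time as a mixture of sums of geometrics. The new step is to control the means of these geometrics by the range.

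Let $Q$ be the restriction of the transition matrix to $S\setminus A$, and let $K=Q^2$. On $\{\tau<\infty\}$, consider the path $(X_0,X_2,\dots,X_{2N})$, where $N=\lfloor(\tau-1)/2\rfloor$. Let $\gamma=(w_0,\dots,w_{\ell-1})$ be its loop erasure: $w_0=x$, and $w_{i+1}$ is the state that follows the last visit to $w_i$. The path consists of the steps of $\gamma$ together with a loop at each $w_i$ avoiding $w_0,\dots,w_{i-1}$. If these loops have lengths $L_i$, then
$$N=\ell-1+\sum_iL_i.$$

Let $K_i$ be $K$ with the rows and columns of $w_0,\dots,w_{i-1}$ set to zero. Given $\gamma$, the loops are independent, and the probability of each is proportional to its $K_i$-weight. In particular,
$$\mathbf P(L_i=s\mid\gamma)\propto K_i^s(w_i,w_i).$$
The operator $K_i$ is a positive semidefinite contraction on $\ell^2$ of the reversible measure. By the spectral theorem, $L_i$ is a mixture of geometrics. We may therefore introduce means $m_i\in[0,\infty)$, independent given $\gamma$, such that given $\gamma$ and the $m_i$, the $L_i$ are independent geometrics with these means. Put
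$$M(u)=\sum_im_i\mathbf 1\{m_i\le u\}.$$

**Lemma 4.2.** *For $u\ge1$,*
$$\mathbf E[M(u)\mid\gamma]\le9\,\mathbf E\Big[\sum_{v\in\mathcal R}g_u(v)\Bigm|\gamma\Big].$$

*Proof.* We use a telescoping of Green functions familiar from the theory of loop measures [5, Chapter 9]. Everything below is conditional on $\gamma$.

Put $\zeta=e^{-2/u}$ and $G_i=\sum_s\zeta^sK_i^s$. Let $F_i(v,w)$ be the $\zeta K_i$-weight of the paths from $v$ that end at their first visit to $w$. Fix $v\notin A$ and put $f_i=F_i(v,w_i)F_i(w_i,v)$. Splitting the loops at $v$ according to whether they visit $w_i$ gives
$$G_{i+1}(v,v)=(1-f_i)\,G_i(v,v),\tag{2}$$
where we set $G_i(v,v)=0$ once $v$ has been deleted.

The probability that the $i$-th loop visits $v$ equals the value of $f_i$ at $\zeta=1$, so it is at least $f_i$. By independence,
$$\mathbf P(v\in\mathcal R)\ge1-\prod_i(1-f_i).\tag{3}$$

Let $n_i(v)$ count the visits of the $i$-th loop to $v$, so that $\sum_vn_i(v)=L_i+1$. The normalizing constant for this loop is at least $G_i(w_i,w_i)$. Hence
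$$\mathbf E[\zeta^{L_i}n_i(v)]\le\frac{G_i(w_i,v)\,G_i(v,w_i)}{G_i(w_i,w_i)}=f_i\,G_i(v,v).$$
By (2), the sum of the right side over $i$ is $G_0(v,v)\big(1-\prod_i(1-f_i)\big)$. Since $G_0(v,v)\le g_u(v)$, using (3) and summing over $v$ gives
$$\sum_i\mathbf E[(L_i+1)\zeta^{L_i}]\le\mathbf E\sum_{v\in\mathcal R}g_u(v).$$
Finally, if $L$ is geometric with mean $m\le u$, then
$$\mathbf E[(L+1)\zeta^L]=\frac{1+m}{(1+m(1-\zeta))^2}\ge\frac m9.\qquad ∎$$

### 4.3 Completing the proof

*Proof of Theorem 1.5.* On $\{\tau=t,\ R_{t-1}\le t/8\}$, we have $\ell\le t/8$ and
$$\sum_iL_i=\lfloor(t-1)/2\rfloor+1-\ell\ge3t/8.$$
Condition on $\gamma$ and on the $m_i$, and apply Lemma 4.1.

If $\sum m_i\le t/4$, the conditional probability of this value is at most $C/t$. Otherwise, let $u$ be the least element of $\{1,2,4,\dots\}$ with $M(u)>t/8$. If $u>1$, the means exceeding $u/2$ sum to at least $t/8$, so $V\ge tu/16$. This also holds if $u=1$. The conditional probability is then at most $C/\sqrt{tu}$. Consequently,
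$$\mathbf P_x(\tau=t,\ R_{t-1}\le t/8)\le\frac Ct+C\sum_{u\le t}\frac{\mathbf P_x(\tau<\infty,\ M(u)>t/8)}{\sqrt{tu}},\tag{4}$$
where $u$ runs over powers of two.

Suppose that $\mathbf E_x\sum_{v\in\mathcal R}g_u(v)\le Cru^\beta$ for some $\beta>1/2$. By Lemma 4.2 and Markov's inequality, the sum in (4) is at most
$$C\sum_u\frac{\min\{1,ru^\beta/t\}}{\sqrt{tu}}\le\frac{C_\beta}{\sqrt t}\Big(\frac rt\Big)^{1/(2\beta)}.$$
For any reversible chain we may take $\beta=1$, because $g_u\le2u$. For graphs, Proposition 1.6 allows $\beta=2/3$. As $r\ge1$, this proves the first two bounds.

For comparable degrees we have $\beta=1/2$, and a second moment is needed. Let $r_\gamma=\mathbf E[|\mathcal R|\mid\gamma]$. By Lemma 4.2 and Proposition 1.6,
$$\mu:=\mathbf E[M(u)\mid\gamma]\le C_\Lambda\sqrt u\,r_\gamma.$$
Given $\gamma$, the variable $M(u)$ is a sum of independent terms in $[0,u]$, so its second moment is at most $\mu^2+u\mu$. Thus
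$$\mathbf P(M(u)>t/8\mid\gamma)\le C_\Lambda\min\Big\{1,\frac{ur_\gamma^2}{t^2}\Big\}+C_\Lambda\frac{u^{3/2}r_\gamma}{t^2}.$$
After dividing by $\sqrt{tu}$ and summing over dyadic $u\le t$, each term contributes at most $C_\Lambda r_\gamma t^{-3/2}$. Averaging over $\gamma$ in (4) gives the third bound. ∎

## 5 Lower bound constructions

We make the walk pass through many independent stages, so that it reaches a large unexplored region at a concentrated time. A tree forces the walk forward through the stages, and its unvisited branches add nothing to the range.

*Proof of Proposition 1.4.* Let $b=\lceil\sqrt{T/k}\rceil\le k$ and $\ell=\ell_0\lceil k/b\rceil$, where $\ell_0$ is a large constant. Start with the ball of radius $\ell$ around a vertex $x$ in the 3-regular tree, and call its vertices *nodes*. Then:

- replace each edge by a path of length $b$;
- make each internal node a vertex of its own clique of size $b$;
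- make each leaf the root of its own infinite binary tree.

Let $\tau$ be the time at which the walk from $x$ first reaches a leaf node.

Until then, the successive distinct nodes visited form a simple random walk on the tree. Its depth has drift $1/3$ away from the root, so the number $N$ of its steps satisfies $\ell\le\mathbf EN\le3\ell$ and $\operatorname{Var}N\le C\ell$.

By symmetry, the durations of these steps are i.i.d. and independent of their directions. Each is the time taken to go from a node to the far end of one of its three paths. The effective resistance between the node and these ends is $b/3$, and the clique and paths together have volume of order $b^2$. So the duration has mean of order $b^3$. The expected exit time is $O(b^3)$ from every starting point in the clique or the paths, so the second moment is $O(b^6)$. Therefore
$$\mathbf E\tau\asymp\ell b^3,\qquad W:=\sqrt{\operatorname{Var}\tau}\le C\sqrt\ell\,b^3,\qquad R_\tau\le4bN+1.$$
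Choose $\ell_0$ so large that $\mathbf E\tau\ge\max\{2T,4W\}$.

With probability at least $1/2$, both $|\tau-\mathbf E\tau|\le2W$ and $N\le12\ell$ hold, and then $R_\tau\le Ck$. Given the past, the walk has probability at least $c$ of reaching depth $k$ in the attached binary tree during the next $4k$ steps. Hence
$$\sum_{\mathbf E\tau-2W\le t\le\mathbf E\tau+2W+4k}\sigma(t,Ck)\ge ck.$$
All these times lie in $[T,CT]$. For one of them,
$$\sigma(t,Ck)\ge\frac{ck}{W+k}\ge c\min\Big\{1,\frac{\sqrt\ell}{b^2}\Big\}\ge c\min\{1,k^{7/4}t^{-5/4}\}.$$

For the second example, omit the cliques and take $b=\lceil T/k\rceil$. Now $\mathbf E\tau\asymp\ell b^2$ and $W\le C\sqrt\ell\,b^2$. The same argument gives the lower bound $c\min\{1,\sqrt\ell/b\}$, and $\sqrt\ell/b\asymp k^2t^{-3/2}$. ∎

## 6 Proof of Theorem 1.7

We add weak shortcuts to a half-line at geometrically spaced scales, and show that each of them increases $\sum_yp^*(0,y)$.

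Fix a large even integer $B$, and then an integer $q$ that is large in terms of $B$. Give the edges of $\{0,1,2,\dots\}$ unit conductance. For $j\ge2$, join
$$a_j=qB^j\qquad\text{to}\qquad b_j=(1+1/B)\,a_j$$
by a new path of length $B^j$ whose edges have conductance $q^{-3}$. The resulting network is bipartite.

Run its random walk in continuous time at rate 2, starting from 0. Let $h_t$ be the density of its position with respect to the measure $m$ that gives each vertex half of its total conductance.

Let $\varphi$ be the standard normal density and $\overline\Phi$ its tail. Define
$$J(\alpha,\beta,y)=\overline\Phi\Big(\frac{\alpha+|\beta-y|}y\Big)+\overline\Phi\Big(\frac{\alpha+\beta+y}y\Big),\qquad U(y)=\iint_{[1,1+1/B]^2}\partial_\alpha\partial_\beta J\,d\alpha\,d\beta.$$
The function $U$ is continuous, and $|U(y)|\le C\min\{1,y^{-2}\}$.

**Lemma 6.1.** *For all sufficiently large integers $y$,*
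$$h_{y^2/2}(y)=\frac2{\sqrt{2\pi e}\;y}-q^{-2}\sum_j\frac{U(y/a_j)}{a_j}+O\Big(\frac{q^{-3}}y\Big),$$
*where the implied constant does not depend on $q$.*

*Proof.* Let $|\lambda|\le1$ and $|\arg\lambda|\le3\pi/4$. Write $\lambda=2\cosh\kappa-2$ with $\kappa\sim\sqrt\lambda$. The Laplace transform $F$ of $h$, continued analytically, satisfies
$$\mathcal E(F,f)+\lambda\sum_v m(v)F(v)f(v)=f(0)$$
for all $f\in\ell^2$, where $\mathcal E$ is the Dirichlet form.

For the half-line alone, the form on the left is bounded and coercive, uniformly in $\lambda$, for the norm
$$\|f\|^2=\sum_v|f(v+1)-f(v)|^2+|\lambda|\sum_v|f(v)|^2.$$
Its Green function is
$$F_y(v)=\frac{e^{-\kappa|v-y|}+e^{-\kappa(v+y)}}{2\sinh\kappa}.$$

Write $\Delta_jf=f(b_j)-f(a_j)$ and $\Sigma_jf=f(b_j)+f(a_j)$. Solving the equation inside the $j$-th shortcut adds to the half-line form the term
$$\frac{\sinh\kappa}{2q^3}\Big(\coth\frac{\kappa B^j}2\,\Delta_jf\,\Delta_jg+\tanh\frac{\kappa B^j}2\,\Sigma_jf\,\Sigma_jg\Big).$$
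This differs from $q^{-2}\Delta_jf\,\Delta_jg/a_j$ by at most
$$Cq^{-3}\min\{|\lambda|B^j,|\lambda|^{1/2}\}\max_{[a_j,b_j]}|f|\;\max_{[a_j,b_j]}|g|.$$

On an interval $I$, the one-dimensional Sobolev inequality gives
$$\min\{|\lambda||I|,|\lambda|^{1/2}\}\max_I|f|^2\le C\|f\|_I^2.$$
The intervals $[a_j,b_j]$ are disjoint, and have length at least $B^j$ since $q\ge B$. So the errors sum to $O(q^{-3})\|f\|\|g\|$. The main terms sum to at most $q^{-2}\|f\|\|g\|$, and point evaluations have norm $O(|\lambda|^{-1/4})$. The Neumann series therefore yields
$$F(y)=F_0(y)-q^{-2}\sum_j\frac{\Delta_jF_0\,\Delta_jF_y}{a_j}+O(q^{-3}|\lambda|^{-1/2}).$$

Invert the transform at $t=y^2/2$, along the arc $|\lambda|=1/t$ and the rays $\arg\lambda=\pm3\pi/4$. The part with $|\lambda|>1$ is exponentially small, and the error term contributes $O(q^{-3}/y)$. The $j$-th summand is $O(a_je^{-c|\kappa|a_j})$. By dominated convergence, replacing $\kappa$ and $\sinh\kappa$ by $\sqrt\lambda$ changes the result by $o(1/y)$.

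After this replacement, $F_0(y)$ inverts to $(\pi t)^{-1/2}e^{-y^2/4t}$. Since $e^{-s\sqrt\lambda}/(2\lambda)$ inverts to $\overline\Phi(s/y)$, the product $F_0(\alpha)F_y(\beta)$ inverts to $J(\alpha,\beta,y)$. The lemma follows because $J$ is homogeneous of degree zero. ∎

**Lemma 6.2.** *If $B$ is large enough, then $\int_0^\infty U(y)\,dy<0$.*

*Proof.* Substituting $1/y$ for $y$ and splitting the first term of $J$ at $y=\beta$, we find for $\alpha\ne\beta$ that
$$I(\alpha,\beta):=\int_0^\infty\partial_\alpha\partial_\beta J\,dy=\frac{\varphi(\alpha/\beta)+\varphi(1)}{\alpha+\beta}+\frac{\varphi(\alpha/\beta)-\varphi(1)}{\alpha-\beta}=\frac{2\beta\,\psi(\alpha/\beta)}{\alpha^2-\beta^2},$$
where $\psi(s)=s\varphi(s)-\varphi(1)$. Put $\alpha/\beta=e^\theta$. Since
$$\psi(e^\theta)=-\varphi(1)\big(\theta^2+\tfrac23\theta^3\big)+O(\theta^4),$$
we obtain
$$I(\alpha,\beta)+I(\beta,\alpha)=\frac{2\beta\big(\psi(e^\theta)-e^\theta\psi(e^{-\theta})\big)}{\alpha^2-\beta^2}=-\frac{\varphi(1)}{3\beta}\,\theta^2+O(|\theta|^3).$$
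This is negative for small $\theta\ne0$. Now integrate over $[1,1+1/B]^2$. ∎

*Proof of Theorem 1.7.* As $Y\to\infty$, a Riemann sum approximation gives
$$\sum_{1\le y\le Y}\sum_j\frac{U(y/a_j)}{a_j}=(1+o(1))\frac{\log Y}{\log B}\int_0^\infty U.$$
By Lemmas 6.1 and 6.2, we can fix $B$, then $q$, and then $\eta>0$, so that for all large $Y$,
$$\sum_{1\le y\le Y}h_{y^2/2}(y)\ge\Big(\frac2{\sqrt{2\pi e}}+\eta\Big)\log Y.\tag{5}$$

Restrict the network to the ball of radius $Y\log Y$ around 0, which has $O(Y\log Y)$ vertices. The Varopoulos–Carne bound [6, Chapter 13],
$$p^s(0,v)\le2\sqrt{m(v)/m(0)}\;e^{-\operatorname{dist}(0,v)^2/2s},$$
shows that this changes the left side of (5) by $o(1)$.

The walk can be at $y$ only if its number of jumps has the right parity, which has probability $1/2+o(1)$. Since $m(y)\ge1$, it follows that $p^*(0,y)\ge(2-o(1))\,h_{y^2/2}(y)$ as $y\to\infty$. So the finite network satisfies
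$$\sum_yp^*(0,y)\ge\Big(\frac4{\sqrt{2\pi e}}+2\eta-o(1)\Big)\log Y.$$

It remains to lift the network to a regular graph. Multiply the conductances by $q^3$ to obtain integers $c(v,w)$. Let $c(v)=\sum_wc(v,w)$ and $d=(2q^3+1)!$. Replace each vertex $v$ by a set of $d\,c(v)$ vertices. Join the sets of adjacent $v$ and $w$ by a simple biregular bipartite graph with $d^2c(v,w)$ edges. This is possible because the required degrees $d\,c(v,w)/c(v)$ are integers not exceeding $d$.

The resulting graph is $d$-regular, and its simple random walk projects to the walk on the network. Lifting can only increase the sum of the maximal probabilities. The component of a vertex $x$ above 0 has between $Y$ and $O(Y\log Y)$ vertices, which completes the proof. ∎

## 7 Open problems

We have not addressed the two conjectures of [9, Section 7], and our results raise two further questions.

The examples that attain $k^2/t$ are periodic, while our proof of Theorem 1.2 depends on reversibility.

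**Question 7.1.** *Does $\sigma(t,k)\le Ck^{3/2}/t$ hold for every lazy Markov chain?*

The proof of Theorem 1.7 is perturbative, and it gives no indication of what the extremal graphs look like.

**Question 7.2.** *What is the least constant $c_*$ such that $\sum_yp^*(x,y)\le(c_*+o(1))\log n$ on all regular graphs with $n$ vertices?*
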